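\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\e}{\epsilon}
\newcommand{\ue}{u^{\epsilon}}
\newcommand{\phie}{\phi^{\epsilon}}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Vortex dynamics by averaging over circles]
{Ginzburg-Landau-Schr\"odinger vortex dynamics by averaging over circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliander and Jerrard showed that the vortices of well-prepared solutions
of the Ginzburg-Landau-Schr\"odinger equation on the torus obey the point
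vortex system in the limit $\e\to0$. We give a short proof of their theorem
which assumes nothing from Ginzburg-Landau theory. The vortex ball
construction is replaced by two elementary facts: the energy controls the
squared winding number, integrated over all circles, by Plancherel's
theorem; and $n^2\ge|n|$ for every integer $n$. These facts locate the
vortices and lead to a single coercivity inequality, from which both the
existence of the vortex paths and their law of motion follow.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\e\to0$ of solutions
$\ue:\T^2\times[0,\infty)\to\C$ of
\begin{equation}
i\ue_t-\Delta\ue+\frac1{\e^2}\left(|\ue|^2-1\right)\ue=0,
\qquad \ue(\cdot,0)=\phie,
\tag*{$GLS_\e$}
\end{equation}
on $\T^2=\R^2/\Z^2$. The flow conserves the energy
\begin{equation}
I^\e[u]=\int_{\T^2}E^\e(u)\,dx,\qquad
E^\e(u)=\half|Du|^2+\frac1{4\e^2}\left(|u|^2-1\right)^2 .
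\end{equation}

Bethuel, Brezis and H\'elein \cite{BBH} showed that the vortices of energy
minimizers are positioned by a renormalized energy $W$. Formal arguments of
Fetter \cite{Fet}, Neu \cite{Neu} and E \cite{E} indicated that under
$GLS_\e$ vortices follow the Hamiltonian flow of $W$. Colliander and Jerrard
\cite{CJ} proved this, using structure theorems established in the long
companion paper \cite{CJ2}. Other domains and finer estimates were treated by
Lin and Xin \cite{LX}, by Bethuel, Jerrard and Smets \cite{BJS}, and by
Jerrard and Spirn \cite{JSp,JSp2}. In these proofs the Gronwall argument is
the smaller part of the work. The larger part is a static theory of lower
bounds and concentration, whose standard tools are the vortex balls of
Jerrard \cite{Jer} and Sandier \cite{San} and the Jacobian estimates built on
them \cite{JSo,JSp}. The gluing method of del Pino, Juneman and Musso
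\cite{DJM} is different in kind: it constructs particular solutions, whereas
here the data are given.

We make two assumptions on the data. The first is that
\begin{equation}
J\phie:=\det D\phie\longrightarrow\pi\sum_{i=1}^m d_i\delta_{\alpha_i}
\quad\text{in the sense of distributions},
\label{Jdata}
\end{equation}
for distinct points $\alpha_i\in\T^2$ and degrees $d_i=\pm1$ with sum zero.
The second is that, for some constant $K$,
\begin{equation}
I^\e[\phie]\le\pi mL+K,\qquad\text{where } L:=\log\frac1\e .
\label{Edata}
\end{equation}
For the law of motion, the energy must in addition be within $o(1)$ of the
least value compatible with \eqref{Jdata}.

Our aim is to prove the main results of \cite{CJ}, static theory included,
in a few pages. The starting point is that the circulations $2\pi N_r(x)$ of
a vector field $X$ around the circles $\partial B_r(x)$ satisfy
\begin{equation}
\int_0^\infty\!\!\int N_r(x)^2\,dx\,\frac{dr}{r^3}\le\half\int|X|^2\,dx .
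\label{circles}
\end{equation}
This is a planar form of the decomposition of Coulomb energy into balls, due
to Fefferman and de la Llave \cite{FL}; see also \cite{HS}. When $X$ is a
phase gradient, $N_r$ is an integer, so $N_r^2\ge|N_r|$. A vortex lies in
$B_r(x)$ for a set of centers $x$ of area $\pi r^2$, and therefore
contributes $\pi\int dr/r$. The sharp logarithm thus appears without any
covering, growing or merging of balls. We have not found this use of
\eqref{circles} in the literature.

The paper is organized as follows.

Section 2 fixes notation and derives the conservation laws. Apart from
textbook analysis, the only result we quote is the wellposedness of $GLS_\e$
for fixed $\e$.

Section 3 contains the whole static theory. Inequality \eqref{circles}
locates the vortices to within a power of $\e$ and accounts for all but
$O(\log L)$ of the energy. Since the number of available scales is of order
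$L$, each vortex is nearly perfect on some very small circle. Cutting along
these circles gives one inequality, \eqref{coercive}. It yields at once the
energy bound away from the vortices, the $L^p$ bound on the current and the
sharp stability estimate, which are separate results in \cite{CJ,CJ2}. The
closest earlier statements are the localization and stability theorems of
\cite{JSp}. Those rely on vortex balls and come with rates of convergence,
which we do not pursue.

Section 4 constructs the vortex paths, and Section 5 shows that they solve
the point vortex system. Theorems 3 and 4 contain the theorems with the same
numbers in \cite{CJ}. These two sections follow the strategy of \cite{CJ},
with some shortcuts; the main novelty is in Section 3.

\section{Notation and identities}

We identify $\C$ with $\R^2$, write $u\cdot v$ for the real scalar product,
and sum over repeated coordinate indices. For a function $\eta$ and a vector
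field $X$, set
\[
\J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\nabla\times\eta=\J D\eta,\qquad
\nabla\times X=X^2_{x_1}-X^1_{x_2}.
\]
The current of $u\in H^1$ is $j(u)=(iu)\cdot Du$. It satisfies
$\nabla\times j(u)=2Ju$, that is,
\begin{equation}
\int j(u)\cdot\nabla\times\eta=2\int\eta\,Ju
\qquad\text{for Lipschitz }\eta .
\label{curl}
\end{equation}
Put $w=j(u)/|u|$, with $w=0$ where $u=0$. Almost everywhere,
$|Du|^2=|w|^2+|D|u||^2$ and
\begin{equation}
|Ju|\le E^\e(u),\qquad
|j(u)-w|\le\bigl|1-|u|\bigr|\,|Du|\le2\e E^\e(u).
\label{pointwise}
\end{equation}
If $I^\e[u]\le CL$, then
\begin{equation}
\bigl\||u|^2-1\bigr\|_{L^2}\le C\e\sqrt L,\qquad
\bigl\||u|-1\bigr\|_{L^q}\le C_q\,\e^{2/q}\sqrt L\quad(2\le q<\infty),
\label{modulus}
\end{equation}
where the second bound comes from the Gagliardo-Nirenberg inequality.

We compare measures in the norm
\[
\|\nu\|_{M^1}=\sup\Bigl\{\int\eta\,d\nu:\ \eta\text{ Lipschitz},\
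|\eta|\le1,\ |D\eta|\le1\Bigr\},
\]
which is equivalent to the norm of the dual of $C^1(\T^2)$. As in the proofs
of \cite{CJ}, weak convergence of Jacobians means convergence in this norm;
no uniform bound on their total variation is implied.

For fixed $\e$ and $\phie\in H^1(\T^2)$, Bourgain \cite{Bou} provides a global
solution of $GLS_\e$ in $C([0,\infty);H^1)$. It conserves $I^\e$, depends
continuously on $\phie$ on bounded time intervals, and is smooth if $\phie$
is. For a smooth solution the equation gives
\begin{equation}
\partial_t\tfrac12|u|^2=(iu)\cdot\Delta u=\Div j(u)
\label{mass}
\end{equation}
and, for a certain scalar function $P$,
\[
\partial_tj^k(u)=2(iu_t)\cdot u_{x_k}+\bigl((iu)\cdot u_t\bigr)_{x_k}
=2(u_{x_k}\cdot u_{x_l})_{x_l}+P_{x_k}.
\]
Hence $\int j(u)\,dx$ is conserved. Testing with $\half\nabla\times\eta$,
where $\eta\in C^\infty(\T^2)$, we get
\begin{equation}
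\int\eta\,Ju(t_2)-\int\eta\,Ju(t_1)
=\int_{t_1}^{t_2}\!\!\int\eta_{x_jx_l}\J_{jk}\,u_{x_k}\cdot u_{x_l}\,dx\,dt .
\label{jacobian}
\end{equation}
By approximation, \eqref{mass}, \eqref{jacobian} and the conservation of
$\int j(u)$ hold for $H^1$ solutions.

Let $F$ be the solution of $\Delta F=2\pi(\delta_0-1)$ on $\T^2$ for which
$F(x)-\log|x|$, a smooth even function near $0$, vanishes at $0$. The degrees
$d_i$ are fixed throughout. For distinct points $a=(a_1,\dots,a_m)$ define
\begin{gather*}
\Phi=\sum_i d_iF(\cdot-a_i),\qquad v=v_a=-\nabla\times\Phi,\qquad
\T^2_\rho(a)=\T^2\setminus\bigcup_i\overline{B_\rho(a_i)},\\
W(a)=-\pi\sum_{i\ne k}d_id_kF(a_i-a_k),\\
V_i(a)=2\sum_{k:k\ne i}d_k\nabla\times F(a_i-a_k)
=-\frac1\pi d_i\,\J D_{a_i}W(a).
\end{gather*}
The field $v$ lies in $L^p$ for $p<2$, and
\begin{equation}
\Div v=0,\qquad\nabla\times v=2\pi\sum_i d_i\delta_{a_i},\qquad\int v=0.
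\label{v}
\end{equation}
A \emph{canonical harmonic map} $H(\cdot;a)$ is a smooth map
$H:\T^2\setminus\{a_1,\dots,a_m\}\to S^1$ with $j(H)=v_a$, or equivalently
$DH=iHv_a$. It is unique up to a constant phase. It exists exactly when all
periods of $v_a$ lie in $2\pi\Z$. On the torus this is a restriction on $a$,
and we shall verify it along the vortex paths.

Finally, the core energy of \cite{BBH} is
\[
I(\e,\rho)=\inf\Bigl\{\int_{B_\rho}E^\e(u):\ u\in H^1(B_\rho),\
u=\frac{x}{|x|}\text{ on }\partial B_\rho\Bigr\}.
\]
By scaling, $I(\e,\rho)-\pi\log(\rho/\e)$ depends only on $\rho/\e$. It is
nonincreasing in $\rho$, because a competitor can be extended by $x/|x|$.
So there is $\gamma\in[-\infty,\infty)$ such that, for every $\rho>0$,
\begin{equation}
I(\e,\rho)-\pi\log\frac\rho\e\ \searrow\ \gamma\qquad\text{as }\e\searrow0.
\label{gamma}
\end{equation}
Proposition \ref{P.gamma} below shows that $\gamma$ is finite.

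\section{Circles, concentration and structure}

Time plays no role in this section. We consider maps $u\in H^1(\T^2;\C)$ with
\begin{equation}
I^\e[u]\le\pi mL+K,
\label{Ebound}
\end{equation}
and write $E^\e$ for $E^\e(u)$. The constants $C$, the terms $o(1)$ and the
required smallness of $\e$ depend only on $m$, $K$ and the parameters $r_0,p$
of Theorem \ref{T.structure}. Curves are always drawn from a family of
translates or of concentric circles. We discard a null set of each family, so
that $u$ restricts to an $H^1$ function on the remaining curves and Stokes'
formula $\int_{\partial\Omega}j(u)\cdot\tau=2\int_\Omega Ju$ holds. Here
$\tau$ is the unit tangent.

\begin{lemma}\label{L.circles}
Let $X$ be an $L^2$ vector field on $\T^2$ or on $\R^2$, and let
$N_r(x)=\frac1{2\pi}\int_{\partial B_r(x)}X\cdot\tau$. Then \eqref{circles}
holds.
\end{lemma}

\begin{proof}
Let $b(|\xi|)=\int_{B_1}e^{-2\pi ix\cdot\xi}dx$. By Plancherel's theorem,
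$2\pi\int_0^\infty b(s)^2s\,ds=|B_1|=\pi$. Since
$2\pi N_r=(\nabla\times X)*\mathbf 1_{B_r}$, we have
$|\widehat N_r(\xi)|\le|\xi|\,r^2\,|b(r|\xi|)|\,|\widehat X(\xi)|$. Therefore
\[
\int_0^\infty|\widehat N_r(\xi)|^2\frac{dr}{r^3}
\le|\widehat X(\xi)|^2\int_0^\infty b(s)^2s\,ds=\half|\widehat X(\xi)|^2 .
\]
Now sum, or integrate, over $\xi$.
\end{proof}

\begin{lemma}\label{L.integer}
Let $\Gamma$ be a closed curve of length at least $\e$, and put
$e_\Gamma=\e\int_\Gamma E^\e$. Then $(1-|u|)^2\le8e_\Gamma$ on $\Gamma$, and
there is an integer $n$ with
\[
\Bigl|\frac1{2\pi}\int_\Gamma w\cdot\tau-n\Bigr|
+\Bigl|\frac1{2\pi}\int_\Gamma j(u)\cdot\tau-n\Bigr|\le Ce_\Gamma .
\]
If $e_\Gamma\le1/32$, one can take for $n$ the degree of $u$ on $\Gamma$.
\end{lemma}

\begin{proof}
The mean of $(1-|u|)^2$ on $\Gamma$ is at most $4e_\Gamma$, and by
\eqref{pointwise} so is its total variation. This gives the first claim. For
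the second, \eqref{pointwise} shows that it suffices to treat $w$. If
$e_\Gamma>1/32$, take the nearest integer. Otherwise $|u|\ge\half$ on
$\Gamma$. The circulation of $w/|u|$ is then $2\pi$ times the degree, and
$\bigl|w-w/|u|\bigr|\le4\e E^\e$ by \eqref{pointwise}.
\end{proof}

The two lemmas combine into the estimate that replaces the ball construction.
Let $J_r(x)$ be the average of $Ju$ over $B_r(x)$. For an open set
$U\subset\T^2$, let $U_r=\{x:\overline{B_r(x)}\subset U\}$.

\begin{proposition}\label{P.key}
If $u$ satisfies \eqref{Ebound}, then for every open $U\subset\T^2$,
\[
\int_{\e L}^{1/2}\|J_r\|_{L^1(U_r)}\,\frac{dr}r\le\int_UE^\e+C .
\]
\end{proposition}

\begin{proof}
Define $N_r$ using $X=w\mathbf 1_U$. Every real number $N$ satisfies
$|N|\le N^2+\dist(N,\Z)$. So for $x\in U_r$, Stokes' formula and Lemma
\ref{L.integer} give
\[
r^2|J_r(x)|=\Bigl|\frac1{2\pi}\int_{\partial B_r(x)}j(u)\cdot\tau\Bigr|
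\le N_r(x)^2+C\e\int_{\partial B_r(x)}E^\e .
\]
Integrate over $x\in U_r$ and then against $dr/r^3$. By Lemma
\ref{L.circles}, the first term contributes at most $\half\int_U|w|^2$. The
second contributes at most $C\e I^\e[u]\int_{\e L}^\infty r^{-2}dr\le C$.
\end{proof}

The same idea shows that $\gamma$ is finite. This fact is known from
\cite{BBH}; we prove it so that no lower bound is imported.

\begin{proposition}\label{P.gamma}
$\gamma>-\infty$.
\end{proposition}

\begin{proof}
By density it suffices to show $\int_{B_3}E^\e(u)\ge\pi L-C$ for smooth
$u:\R^2\to\C$ equal to $x/|x|$ outside $B_1$. Let $t\in(0,1)$ be a regular
value of $|u|$, and let $P(t)$ be the length of $\{|u|=t\}$. Define $N_r$
using the field $X_t$ equal to $w/|u|$ on $B_3\cap\{|u|>t\}$ and to $0$
elsewhere.

Let $r<1$. Since convolutions commute and $N_2=1$ on $B_1$, we have
$\int_{B_2}N_r=\int_{B_r}N_2=\pi r^2$. For $x\in B_2$, the number $N_r(x)$ is
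an integer unless $x\in\{|u|=t\}+\partial B_r$. By the area formula, this set
has measure at most $2\pi rP(t)$. We use $N^2\ge N-\frac14$ on this set and
$N^2\ge N$ off it, and get $\int N_r^2\ge\pi r^2-2rP(t)$. Lemma
\ref{L.circles} now gives
\[
\half\int|X_t|^2\ge\pi\log\frac1\delta-\frac{2P(t)}\delta
\]
for $0<\delta<1$, and this is trivial for $\delta\ge1$. Take
$\delta=8\e/(1-t)$ and integrate against $2t\,dt$. By the coarea formula,
\[
\half\int_{B_3}|w|^2\ge\pi L-C
-\frac1{2\e}\int_{B_3}\bigl|1-|u|\bigr|\,\bigl|D|u|\bigr| .
\]
The subtracted term is at most $\int_{B_3}(E^\e-\half|w|^2)$.
\end{proof}

We shall work between the two length scales
\[
\ell=\e^\kappa\quad\text{and}\quad\lambda=e^{-\sqrt L},
\qquad\text{where }\kappa=\frac1{8(m+1)} .
\]
Note that $\e\le\ell^8$, that $\ell\ll\lambda$, and that
$\lambda^cL\to0$ for every $c>0$.

\begin{theorem}[Concentration]\label{T.conc}
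If $u$ satisfies \eqref{Ebound} and $\e$ is small, there is a finite sum
$\sigma=\sum n_k\delta_{x_k}$ with $n_k\in\Z$ such that
\[
\sum|n_k|\le m,\qquad\|Ju-\pi\sigma\|_{M^1}\le\ell^2 .
\]
\end{theorem}

\begin{proof}
1. We have $\int_{\e L}^{\ell^4}dr/r=(1-4\kappa)L-\log L$ and
$m/(1-4\kappa)<m+\half$. So Proposition \ref{P.key}, with $U=\T^2$, provides
a radius $r\le\ell^4$ such that
\begin{equation}
\|J_r\|_{L^1(\T^2)}\le\pi\bigl(m+\tfrac12\bigr).
\label{goodscale}
\end{equation}

2. Tile $\T^2$ by squares $Q$ with centers $x_Q$ and side
$h=1/\lceil\ell^{-3}\rceil$. Let $G$ be the union of their edges and $G^r$
its $r$-neighborhood. Over all translates of the tiling, the means of
$\int_GE^\e$ and $\int_{G^r}E^\e$ are at most $CL/h$ and $CrL/h$. Fix a
translate for which neither integral exceeds three times its mean. Lemma
\ref{L.integer} gives integers $n_Q$ with
\begin{equation}
\sum_Q\Bigl|\int_QJu-\pi n_Q\Bigr|\le\frac{C\e L}h\le C\ell^5L .
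\label{nQ}
\end{equation}
For $\sigma=\sum n_Q\delta_{x_Q}$ it follows that
\[
\|Ju-\pi\sigma\|_{M^1}\le h\|Ju\|_{L^1}+C\ell^5L\le C\ell^3L\le\ell^2 .
\]

3. Passing from $Ju$ to $J_r$ moves mass a distance at most $r$. Hence
\[
\sum_Q\Bigl|\int_Q(Ju-J_r)\Bigr|\le2\int_{G^r}|Ju|\le C\ell L .
\]
With \eqref{goodscale} and \eqref{nQ}, this gives
$\sum|n_Q|\le m+\half+o(1)$. The left side is an integer, so it is at most
$m$.
\end{proof}

\begin{theorem}[Structure]\label{T.structure}
Let $0<r_0\le1/10$ and $1\le p<2$. Suppose that $u$ satisfies \eqref{Ebound}
and that
\begin{equation}
\Bigl\|Ju-\pi\sum_{i=1}^md_i\delta_{a_i}\Bigr\|_{M^1}\le\ell^2,
\qquad|a_i-a_k|\ge4r_0\quad(i\ne k).
\label{located}
\end{equation}
Put $v=v_a$ and $\Sigma=I^\e[u]-m(\pi L+\gamma)-W(a)$, so that $\Sigma\le C$.
Then for small $\e$,
\begin{align}
\int_{B_R(a_i)}E^\e&\ge\pi\log\frac R\e-C\log L\qquad(\ell\le R\le r_0),
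\label{rough}\\
\half\int_{\T^2_\lambda(a)}|Du-iuv|^2&\le\Sigma+o(1),
\label{coercive}\\
\half\|j(u)-v\|_{L^p(\T^2)}^2&\le\Sigma+o(1).
\label{Lp}
\end{align}
\end{theorem}

\begin{proof}
1. We prove \eqref{rough}. Let $\eta=(1-2|x-a_i|/R)^+$ and
$\e L\le r\le R/L^2$. Since $\|J_r-Ju\|_{M^1}\le r\|Ju\|_{L^1}\le CrL$,
\[
\|J_r\|_{L^1(B_{R/2}(a_i))}\ge d_i\int\eta J_r
\ge\pi-\frac2R(\ell^2+CrL)\ge\pi-\frac CL .
\]
These radii have $dr/r$-measure $\log(R/\e)-3\log L$. So \eqref{rough}
follows from Proposition \ref{P.key} with $U=B_R(a_i)$.

2. We select a radius. By \eqref{Ebound} and \eqref{rough} with $R=\ell$,
\[
\int_\ell^\lambda\Bigl(\sum_is\int_{\partial B_s(a_i)}E^\e\Bigr)\frac{ds}s
\le\pi m\kappa L+C\log L .
\]
Let $q_i(s)=\frac1\pi\int_{B_s(a_i)}Ju-d_i$. Testing \eqref{located} with the
$1$-Lipschitz function
$\int_0^{r_0}\sgn q_i(s)\,\mathbf 1_{B_s(a_i)}\,ds$ gives
$\pi\int_0^{r_0}|q_i|\,ds\le\ell^2$. The set of $s\in[\ell,\lambda]$ at which
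all $|q_i(s)|\le\half$ therefore has $ds/s$-measure at least
$\kappa L-\sqrt L-C\ell$. Hence some $s\in[\ell,\lambda]$ satisfies
\begin{equation}
\max_i|q_i(s)|\le\half,\qquad
\sum_is\int_{\partial B_s(a_i)}E^\e\le\pi m+o(1).
\label{goodradius}
\end{equation}

3. We claim that, for this $s$ and each $i$,
\begin{equation}
\int_{B_s(a_i)}E^\e\ge\pi\log\frac s\e+\gamma-o(1).
\label{core}
\end{equation}
On $\Gamma=\partial B_s(a_i)$ we have $e_\Gamma\le C\e/s=o(1)$. By Lemma
\ref{L.integer}, $|u|\to1$ uniformly on $\Gamma$. By the same lemma the degree
is within $\half+o(1)$ of $d_i$, so it equals $d_i$. Thus on $\Gamma$
\[
u=f(\theta)\,e^{i(c+d_i\theta+\psi(\theta))},
\]
with $f=|u|$, $c$ constant, and $\psi$ periodic of mean zero. Since
$\int(d_i+\psi')^2d\theta=2\pi+\int\psi'^2d\theta$, we have
$s\int_\Gamma E^\e\ge(1-o(1))(\pi+Y_i)$, where
\[
Y_i=\int_0^{2\pi}\Bigl(\half\psi'^2+\half f'^2
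+\frac{s^2}{4\e^2}(f^2-1)^2\Bigr)d\theta .
\]
Summing over $i$ and using \eqref{goodradius} shows that each $Y_i$ is
$o(1)$. In particular, $\psi$ and $f-1$ tend to $0$ in $H^1(S^1)$.

Extend $u|_{B_s(a_i)}$ to $B_{2s}(a_i)$ by
\[
\bigl(1+\chi(f-1)\bigr)e^{i(c+d_i\theta+\chi\psi)},\qquad
\chi=2-\frac{|x-a_i|}s .
\]
On the annulus, the Dirichlet energy of this map is $\pi\log2+o(1)$. Its
potential energy is at most $CY_i$, because its modulus lies between $f$ and
$1$. After multiplication by $e^{-ic}$, and conjugation if $d_i=-1$, the
extended map is a competitor for $I(\e,2s)$. By \eqref{gamma},
$I(\e,2s)\ge\pi\log(2s/\e)+\gamma$, and \eqref{core} follows.

4. We complete the square outside the discs $B_s(a_i)$. Let
\[
\Phi_s=\Phi+\sum_id_i\log^+\frac s{|x-a_i|},\qquad
v_s=-\nabla\times\Phi_s .
\]
Then $v_s=v$ outside the discs, $|v_s|\le C$ inside them, and
$|\Phi_s|+|v_s|\le C/s$ everywhere. Also $\Delta\Phi_s=2\pi\sum d_i\omega_i$,
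where $\omega_i$ is the uniform probability measure on $\partial B_s(a_i)$.
On the closed disc $\overline{B_s(a_i)}$,
\[
\Phi_s=d_i\log s+\sum_{k:k\ne i}d_kF(a_i-a_k)+O(s).
\]
Write $A=\pi m\log(1/s)+W(a)$. Using \eqref{curl} and \eqref{located} in the
second line, we find
\begin{align*}
\int|v_s|^2&=-2\pi\sum_id_i\int\Phi_s\,d\omega_i=2A+o(1),\\
\int j(u)\cdot v_s&=-2\pi\sum_id_i\Phi_s(a_i)+O(\ell^2/s)=2A+o(1).
\end{align*}
The discs contribute $o(1)$ to both integrals, since
$\int_{B_s(a_i)}|j(u)|\le Cs\sqrt L+C\e L$ by \eqref{pointwise}. Moreover
$\int\bigl||u|^2-1\bigr||v_s|^2\le C\e\sqrt L/s^2=o(1)$. Therefore
\begin{align*}
\half\int_{\T^2_s(a)}|Du-iuv|^2
&=\int_{\T^2_s(a)}\Bigl(\half|Du|^2-j(u)\cdot v+\half|u|^2|v|^2\Bigr)\\
&\le\int_{\T^2_s(a)}E^\e-A+o(1).
\end{align*}
By \eqref{core}, the right side is at most $\Sigma+o(1)$. Since
$s\le\lambda$, this proves \eqref{coercive}.

5. Fix $q\in(p,2)$ and put $Z=Du-iuv$. By H\"older's inequality and
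\eqref{modulus},
\[
\|Du\|_{L^q(B_\lambda(a_i))}\le C\lambda^{2/q-1}\sqrt L=o(1),\qquad
\|uv\|_{L^q(B_\lambda(a_i))}=o(1).
\]
So \eqref{coercive} gives $\half\|Z\|^2_{L^q(\T^2)}\le\Sigma+o(1)$. Since
$j(u)-v=(iu)\cdot Z+(|u|^2-1)v$, a second use of H\"older's inequality and
\eqref{modulus} gives \eqref{Lp}.
\end{proof}

\section{Vortex paths and weak limits}

We return to the evolution. As in \cite{CJ}, we normalize the momentum,
although we need this only in the limit:
\begin{equation}
\int_{\T^2}j(\phie)\,dx\longrightarrow0 .
\label{momentum}
\end{equation}

\begin{theorem}\label{T.paths}
Let $\ue$ solve $GLS_\e$ with data $\phie\in H^1$ satisfying \eqref{Jdata},
\eqref{Edata} and \eqref{momentum}. Every sequence $\e\to0$ has a subsequence
for which the following holds. There are $T\in(0,\infty]$ and locally
Lipschitz paths $a_i:[0,T)\to\T^2$, distinct at each time, with
$a_i(0)=\alpha_i$ and
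\begin{equation}
T=\infty\qquad\text{or}\qquad
\liminf_{t\to T}\ \min_{i\ne k}|a_i(t)-a_k(t)|=0,
\label{maximal}
\end{equation}
such that for all $t,T'\in[0,T)$:
\begin{enumerate}
\item[(i)] $J\ue(t)\to\pi\sum d_i\delta_{a_i(t)}$ in $M^1$;
\item[(ii)] $L^{-1}E^\e(\ue(t))\,dx\rightharpoonup\pi\sum\delta_{a_i(t)}$
weakly as measures;
\item[(iii)] $|\ue(t)|^2\to1$ in $L^2(\T^2)$;
\item[(iv)] the canonical harmonic map $H=H(\cdot;a(t))$ exists, and
$j(\ue)\rightharpoonup j(H)$ weakly in $L^p(\T^2\times(0,T'))$ for
$1\le p<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We locate the vortices. By conservation of energy, Theorem \ref{T.conc}
assigns a measure $\sigma^\e(t)$ to each $\ue(t)$. The measures
$\sigma^\e(0)$ have bounded mass and converge as distributions, hence in
$M^1$. So \eqref{Jdata} holds in $M^1$.

Let $r_0\le1/10$ be the largest number of the form $2^{-n}$ such that
$|\alpha_i-\alpha_k|\ge6r_0$ for $i\ne k$. The map $t\mapsto J\ue(t)$ is
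continuous in $L^1$. Let $[0,T^\e]$ be the largest initial interval of
$[0,1]$ on which
\begin{equation}
\Bigl\|J\ue(t)-\pi\sum d_i\delta_{\alpha_i}\Bigr\|_{M^1}\le r_0 .
\label{window}
\end{equation}
For $t\le T^\e$ and small $\e$ we have
$\|\sigma^\e(t)-\sum d_i\delta_{\alpha_i}\|_{M^1}<r_0$. Testing with
$(r_0-|x-\alpha_i|)^+$ shows that $\sigma^\e(t)$ has an atom of sign $d_i$ at
some point $a_i^\e(t)\in B_{r_0}(\alpha_i)$. Its mass is at most $m$, so
\[
\sigma^\e(t)=\sum_id_i\delta_{a^\e_i(t)} .
\]
Thus $a^\e(0)\to\alpha$, and Theorem \ref{T.structure} applies to $\ue(t)$
and $a^\e(t)$.

2. By \eqref{coercive}, $D\ue(t)$ is bounded in
$L^2(\T^2_{2r_0}(\alpha))$ for $t\le T^\e$. In \eqref{jacobian}, take
$\eta\in C_c^\infty(B_{3r_0}(\alpha_i))$ equal to a coordinate of
$x-\alpha_i$ on $B_{2r_0}(\alpha_i)$. This gives
\[
|a_i^\e(t_2)-a_i^\e(t_1)|\le C|t_2-t_1|+C\ell^2
\qquad(t_1,t_2\le T^\e).
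\]
The left side of \eqref{window} is therefore at most $Ct+o(1)$. So for small
$\e$ we have $T^\e\ge T_0$, where $T_0>0$ depends only on $m$, $K$ and $r_0$.
By the Arzel\`a-Ascoli argument, a subsequence of $a^\e$ converges uniformly
on $[0,T_0]$ to a Lipschitz path $a$, and (i) holds there.

Now restart at time $T_0$, repeat, and take a diagonal subsequence. If the
time steps have a finite sum $T$, the successive values of $r_0$ cannot stay
bounded below. This gives \eqref{maximal}.

3. For each small $R$, \eqref{rough} shows that the measure in (ii) gives
mass at least $\pi-o(1)$ to $B_R(a_i(t))$. Its total mass is at most
$\pi m+o(1)$, so (ii) follows. Statement (iii) is contained in
\eqref{modulus}.

From now on let $v=v_{a(t)}$ and $Z^\e=D\ue-i\ue v$, and put
\[
\Sigma(t)=\limsup_{\e\to0}\bigl(I^\e[\phie]-m(\pi L+\gamma)\bigr)-W(a(t)).
\]
Fix $\rho>0$, $p<2$ and $T'<T$. The fields $v_{a^\e(t)}$ converge to $v$ in
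$L^\infty(\T^2_\rho(a(t)))$ and in $L^p(\T^2)$, uniformly for $t\le T'$. So
Theorem \ref{T.structure} gives, uniformly for $t\le T'$,
\begin{align}
\half\int_{\T^2_\rho(a(t))}|Z^\e(t)|^2&\le\Sigma(t)+o(1),\label{Zt}\\
\half\|j(\ue(t))-v\|_{L^p(\T^2)}^2&\le\Sigma(t)+o(1).\label{jt}
\end{align}
In particular $\Sigma(t)\ge0$. We have not yet used \eqref{momentum}.

4. Let $1<p<2$. By \eqref{jt}, $j(\ue)$ is bounded in
$L^p(\T^2\times(0,T'))$. Let $\bar\jmath$ be a weak limit point. It is
divergence free by \eqref{mass} and \eqref{modulus}. Its curl is
$2\pi\sum d_i\delta_{a_i(t)}$ by (i), which holds uniformly for $t\le T'$.
Its spatial mean is zero by \eqref{momentum} and conservation of momentum.
Comparing with \eqref{v}, we see that all spatial Fourier coefficients of
$\bar\jmath-v$ vanish. Hence $j(\ue)\rightharpoonup v$ in $L^p$, and so also
in $L^1$.

5. It remains to show that $H$ exists at each fixed time $t$. Put
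\[
P^\e(y)=\int_0^1\bigl(j^1(\ue)-v^1\bigr)(x_1,y)\,dx_1 .
\]
Write $\sgn P^\e=c+\eta'$, where $|c|\le1$ and $\eta=\eta(x_2)$ is periodic
with $|\eta|,|\eta'|\le2$. By \eqref{curl}, \eqref{v}, \eqref{momentum} and
(i),
\[
\int_0^1|P^\e|\,dy=c\int j^1(\ue)
+2\Bigl(\int\eta\,J\ue-\pi\sum d_i\eta(a_i)\Bigr)\longrightarrow0 .
\]
By Lemma \ref{L.integer}, the distance from $\int_0^1j^1(\ue)\,dx_1$ to
$2\pi\Z$ is $O(\e L)$ in $L^1(dy)$. So the period of $v$ on almost every
horizontal loop lies in $2\pi\Z$. The same holds for vertical loops, and the
period around $a_i$ is $2\pi d_i$. These loops generate the homology of the
punctured torus. Thus $H=\exp(i\int v\cdot\tau)$ is well defined, and
$j(H)=v$.
\end{proof}

\section{Vortex dynamics}

When the data carry no excess energy, the paths can be identified.

\begin{theorem}\label{T.main}
Let $\ue$ solve $GLS_\e$ with data $\phie\in H^1$ satisfying \eqref{Jdata}.
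Assume that for every $\rho>0$, as $\e\to0$,
\begin{equation}
I^\e[\phie]\le m\Bigl(\pi\log\frac1\rho+I(\e,\rho)\Bigr)+W(\alpha)+C\rho+o(1).
\label{tight}
\end{equation}
Let $[0,T_1)$ be the maximal interval of existence for the system
\begin{equation}
\begin{cases}
\dot a_i=2\displaystyle\sum_{k:k\ne i}d_k\nabla\times F(a_i-a_k)
=-\dfrac1\pi d_i\,\J D_{a_i}W(a),\\
a_i(0)=\alpha_i .
\end{cases}
\label{ode}
\end{equation}
Then the following hold as $\e\to0$, without passing to a subsequence.
\begin{enumerate}
\item[(i)] The conclusions of Theorem \ref{T.paths} hold with $T=T_1$, and
the paths solve \eqref{ode}.
\item[(ii)] For every $t\in[0,T_1)$,
\[
\frac{j(\ue(t))}{|\ue(t)|}\to j\bigl(H(\cdot;a(t))\bigr)\quad\text{in }
L^2_{\rm loc}\bigl(\T^2\setminus\{a_1(t),\dots,a_m(t)\}\bigr).
\]
\item[(iii)] For every $t\in[0,T_1)$ and $\rho>0$,
\[
\min_{\beta\in[0,2\pi)}
\bigl\|\ue(t)-e^{i\beta}H(\cdot;a(t))\bigr\|_{H^1(\T^2_\rho(a(t)))}\to0 .
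\]
\end{enumerate}
\end{theorem}

\begin{remark}
No assumption on the momentum is needed here, since \eqref{momentum} follows
from the other hypotheses.
\end{remark}

\begin{proof}
1. In \eqref{tight}, let $\e\to0$ and then $\rho\to0$. By \eqref{gamma},
\[
\limsup_{\e\to0}\bigl(I^\e[\phie]-m(\pi L+\gamma)\bigr)\le W(\alpha).
\]
So \eqref{Edata} holds, and Steps 1--3 of the preceding proof apply, with
$\Sigma(0)=0$. Then \eqref{jt} at $t=0$ gives \eqref{momentum}, because
$\int v=0$. We may therefore work along a subsequence given by Theorem
\ref{T.paths}.

2. Fix $T'<T$. We claim that
\begin{equation}
|\dot a_i(t)-V_i(a(t))|\le C\,\Sigma(t)\qquad\text{for a.e. }t\in[0,T'].
\label{defect}
\end{equation}
Choose $\rho\le1/10$ so that the paths stay at least $6\rho$ apart on
$[0,T']$. Let $[t_1,t_2]\subset[0,T']$ be so short that each path moves less
than $\rho$ during it. Given a unit vector $\nu$, take
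$\eta\in C_c^\infty(B_{3\rho}(a_i(t_1)))$ with $D\eta=\nu$ on
$B_{2\rho}(a_i(t_1))$ and $|D^2\eta|\le C/\rho$. For $t\in[t_1,t_2]$, the
support of $D^2\eta$ lies in $\T^2_\rho(a(t))$, where $v$ is bounded.

Insert into \eqref{jacobian} the identity
\[
\ue_{x_k}\cdot\ue_{x_l}=Z^\e_k\cdot Z^\e_l
+\bigl[j^k(\ue)v^l+j^l(\ue)v^k-|\ue|^2v^kv^l\bigr].
\]
The first term is controlled by \eqref{Zt}. By Theorem \ref{T.paths}(iv) and
\eqref{modulus}, the bracket converges weakly to $v^kv^l$ on
$\operatorname{supp}(D^2\eta)\times[t_1,t_2]$. The contribution of this limit
is computed in Lemma \ref{L.residue} below. Letting $\e\to0$, we obtain
\[
\Bigl|\nu\cdot\int_{t_1}^{t_2}\bigl(\dot a_i-V_i(a)\bigr)dt\Bigr|
\le C\int_{t_1}^{t_2}\Sigma(t)\,dt ,
\]
which proves \eqref{defect}.

3. The function $\Sigma$ is Lipschitz on $[0,T']$. Since $V_i$ is orthogonal
to $D_{a_i}W$, \eqref{defect} gives
\[
\dot\Sigma=-\sum_iD_{a_i}W(a)\cdot\bigl(\dot a_i-V_i(a)\bigr)\le C\Sigma .
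\]
As $\Sigma\ge0$ and $\Sigma(0)=0$, it follows that $\Sigma\equiv0$. By
\eqref{defect}, $a$ solves \eqref{ode} on $[0,T)$, and \eqref{maximal} forces
$T=T_1$. This proves (i) along the subsequence.

4. Fix $t<T_1$. It suffices to consider $\rho$ so small that
$\Omega=\T^2_\rho(a(t))$ is smooth and connected. By \eqref{Zt}, $Z^\e\to0$
in $L^2(\Omega)$. Statement (ii) follows from \eqref{modulus} and
\[
\Bigl|\frac{j(\ue)}{|\ue|}-|\ue|v\Bigr|\le|Z^\e| .
\]
Next, $D(\overline H\ue)=\overline HZ^\e$. By Poincar\'e's inequality there
are constants $c^\e$ with $\overline H\ue-c^\e\to0$ in $H^1(\Omega)$, and
$|c^\e|\to1$ by \eqref{modulus}. Multiplying by $H$, which is smooth on
$\overline\Omega$, gives (iii).

The solution of \eqref{ode} is unique, so the limits do not depend on the
subsequence. All the statements therefore hold for the whole family.
\end{proof}

It remains to carry out the computation used in Step 2. It is Lemma 1 of
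\cite{CJ}, which we prove by residues.

\begin{lemma}\label{L.residue}
Let $\eta$ be smooth, affine near $a_i$, and supported in a disc about $a_i$
that contains no other $a_k$. Then $v=v_a$ satisfies
\[
\int\eta_{x_jx_l}\J_{jk}\,v^kv^l\,dx=\pi d_i\,D\eta(a_i)\cdot V_i(a).
\]
\end{lemma}

\begin{proof}
Use a complex coordinate $z$ centered at $a_i$, and regard $V_i$ as a complex
number. By \eqref{v}, $f=v^1-iv^2$ is holomorphic in the punctured disc. The
gradient of $F-\log|x|$ vanishes at $0$, so
\[
f(z)=-\frac{id_i}z-\half\overline{V_i}+O(z),\qquad
\operatorname{Res}_0f^2=id_i\overline{V_i}.
\]
Let $g=\bar\partial\eta=\half(\eta_{x_1}+i\eta_{x_2})$, which is constant near
$0$. The integrand equals
\[
(\eta_{x_1x_1}-\eta_{x_2x_2})v^1v^2+\eta_{x_1x_2}\bigl((v^2)^2-(v^1)^2\bigr)
=-2\operatorname{Im}\bigl(f^2\,\bar\partial g\bigr).
\]
Stokes' formula outside a small disc gives
$\int f^2\,\bar\partial g\,dx=-\pi g(0)\operatorname{Res}_0f^2$. The integral
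in the lemma is therefore
$2\pi d_i\operatorname{Re}\bigl(g(0)\overline{V_i}\bigr)
=\pi d_i\,D\eta(a_i)\cdot V_i$.
\end{proof}

\section{Acknowledgments}

Several devices used above are borrowed. The pairing of a decomposition into
balls with the integrality of the enclosed charge goes back to Fefferman and
de la Llave \cite{FL}. Choosing a grid by averaging, as in Theorem
\ref{T.conc}, is a standard deformation argument, used for Jacobians by
Alberti, Baldo and Orlandi \cite{ABO}. The integration over levels of $|u|$
in Proposition \ref{P.gamma} follows Sandier \cite{San}. Comparison with
$I(\e,\rho)$ across a good circle, and completion of the square outside it,
are familiar from \cite{BBH,CJ2,LX,JSp}. The quantity $|Du-iuv|^2$ also
underlies the modulated energy of Serfaty \cite{Ser}. The use of locally
affine test functions in \eqref{jacobian}, and the control of the error in
the law of motion by the drop in $W$, come from \cite{CJ}; see also
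\cite{LX}.

\end{document}
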